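\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\norm}[1]{\left\|#1\right\|_1}

\title{Sketching Sparse Matrices: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the recovery of a $p\times p$ matrix $X$, with at most $d$ non-zeros in each row and column, from an $m\times m$ sketch $AXB^T$. Dasarathy, Shah, Bhaskar and Nowak showed that $\ell_1$ minimization succeeds with $m=\mathcal{O}(\sqrt{dp}\log p)$ when $A$ and $B$ are sparse random matrices, even if $B=A$.

We give a short proof of their theorem. It tracks one quantity: the number of cells of the sketch that a given position of $X$ reaches and shares with no other position of the support. A union bound shows that this number has a large mean. It is also concentrated, because moving one non-zero of a sketching matrix affects only two rows and two columns of the sketch. Exact and stable recovery then follow from the triangle inequality. The argument needs no expansion estimate, graph coloring or restricted isometry property, and it is the same for equal and for independent sketching matrices.
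\end{abstract}

\section{Introduction}

Large matrices are often observed only after their rows and columns have been pooled into a small number of groups. Sparsity alone is not enough to undo such pooling, since one dense column already holds more unknowns than there are groups. Dasarathy, Shah, Bhaskar and Nowak \cite{DSBN13,DSBN15} showed that it can be undone when the sparsity is \emph{distributed}, meaning that no row or column has many non-zeros. Two of their examples explain the interest of this result.
\begin{itemize}
\item \textbf{Covariance sketching:} If a random vector $\xi$ has covariance $X$, then the shorter vector $A\xi$ has covariance $AXA^T$. Sparsity is distributed when each coordinate of $\xi$ is uncorrelated with all but a few others.
\item \textbf{Graph sketching:} If $X$ is the adjacency matrix of a graph and the rows of $A$ indicate groups of vertices, then $AXA^T$ counts the edges between groups. Sparsity is distributed when the degrees are small.
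\end{itemize}
In both examples the same matrix acts on the two sides of $X$, so there is little independence to work with. The aim of this paper is to show that one application of the bounded differences inequality takes care of all the resulting dependence.

\subsection{Problem Setup and Main Results}

We are given $A,B\in\R^{m\times p}$ and the sketch $Y=AXB^T$ of an unknown $X\in\R^{p\times p}$. Writing $\norm{\cdot}$ for the sum of the absolute values of the entries, we estimate $X$ by the linear program
\begin{equation}
\underset{\tilde X}{\text{minimize}}\quad \|\tilde X\|_1
\qquad\text{subject to}\quad A\tilde XB^T=Y.
\tag{P$_1$}\label{eq.P1}
\end{equation}
The sketching matrices come from the \emph{$\delta$-random bipartite ensemble} of \cite{DSBN13}, in which each column chooses $\delta$ rows uniformly with replacement (Definition~\ref{def.ensemble}). We call $X$ \emph{$d$-distributed sparse} if each of its rows and columns has at most $d$ non-zeros. The following is the main theorem of \cite{DSBN13}, with the constants made explicit.

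\begin{theorem}\label{thm.main}
Let $p\ge2$, $1\le d\le p$ and $c>0$, and let the integers $\delta,m$ satisfy
\begin{equation}\label{eq.parameters}
\delta\ge 300(c+2)\log p,\qquad m\ge 100\,\delta\sqrt{dp}.
\end{equation}
Draw $A$ and $B$ from the $\delta$-random bipartite ensemble, either independently or with $B=A$. If $X$ is a fixed $d$-distributed sparse matrix, then with probability greater than $1-p^{-c}$ it is the unique solution of \eqref{eq.P1}.
\end{theorem}

Three comments on this statement are in order.
\begin{enumerate}
\item For fixed $c$, the smallest admissible parameters are $\delta=\mathcal{O}(\log p)$ and $m=\mathcal{O}(\sqrt{dp}\log p)$, as in \cite{DSBN13}. We have not tried to optimize the constants.
\item As in \cite{DSBN13}, the support of $X$ is fixed before $A$ and $B$ are drawn. The event on which we prove recovery does not depend on the values of the non-zeros.
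\item The exponent $c$ is arbitrary, and $d$ may grow with $p$ at any rate.
\end{enumerate}

The same proof gives the approximation theorem of \cite{DSBN13}. Let $\mathfrak{W}_{d,p}$ be the family of sets of matrix positions having at most $d$ elements in each row and column, and let $X_\Omega$ be $X$ with its entries outside $\Omega$ set to zero.

\begin{theorem}\label{thm.approx}
Let the parameters and $A,B$ be as in Theorem~\ref{thm.main}, and fix any $X\in\R^{p\times p}$. With probability greater than $1-p^{-c}$, every solution $X^\ast$ of \eqref{eq.P1} satisfies
\[
\norm{X^\ast-X}\le 6\min_{\Omega\in\mathfrak{W}_{d,p}}\norm{X-X_\Omega}.
\]
\end{theorem}

The constant in \cite[Theorem 2]{DSBN13} is $(2-4\epsilon)/(1-4\epsilon)$ for some $\epsilon\in(0,1/4)$. Ours is its value at $\epsilon=1/5$.

\subsection{Sparser Matrices and the Rectangular Case}

If $X$ is $d$-distributed sparse and has $s$ non-zeros in total, then $\sqrt{dp}$ may be replaced by $\max\{\sqrt s,d\}$ in Theorem~\ref{thm.main}: use this value of $k$ in Section~\ref{sec.final}. When $A$ and $B$ are independent, the proof also applies unchanged to a $p_1\times p_2$ matrix, with $p=\max\{p_1,p_2\}$. Indeed, the number of rows and columns of $X$ matters only in the final union bound over positions.

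\subsection{Related Work and Obstacles}

Berinde, Gilbert, Indyk, Karloff and Strauss \cite{BGIKS} showed that the adjacency matrix of a good expander is a near isometry in $\ell_1$ on sparse vectors, and deduced that $\ell_1$ minimization recovers such vectors. Their theorem does not give Theorem~\ref{thm.main}. When $m<p$, any $m+1$ columns of $A$ are linearly dependent, so the map $X\mapsto AXB^T$ annihilates a non-zero matrix with at most $m+1$ non-zeros. For the same reason, results on Kronecker products that cover all supports of a given size \cite{DB,JM} stop short of the sparsity considered here.

The closest work is the original proof, and we know of no other; our description refers to the arXiv version \cite{DSBN13}. It begins with a three-part lemma on the tensor product of random bipartite graphs: an expansion bound, a collision bound off the support, and a collision bound on the support, where diagonal positions need their own calculation. Each part concerns a sum of dependent indicators, which is split up using the Hajnal--Szemer\'edi equitable coloring theorem and then estimated by Chernoff bounds. Next, an ordering of the edges in the manner of \cite{BGIKS} gives an $\ell_1$ restricted isometry property, and this is used to prove a nullspace property.

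The main obstacle is dependence, and it is of two kinds. The $\delta^2$ edges leaving a position $(i,j)$ are generated by at most $2\delta$ random choices. In addition, the set of cells that these edges should avoid depends on the same choices, through the non-zeros that share an index with $(i,j)$. We avoid having to separate either kind by counting \emph{cells} of the sketch rather than colliding edges. The cells we count lie in a rectangle with sides at most $\delta$, so a single random choice can change their number by at most $4\delta$, however many non-zeros it touches. One estimate then replaces the three-part lemma, and the nullspace property follows from it directly.

Several ingredients are borrowed. Lemma~\ref{lemma.main} is a variant of the two collision bounds of \cite{DSBN13}, with a different proof. Proposition~\ref{prop.nsp} follows the nullspace arguments of \cite{BGIKS,DSBN13}, except that it keeps only the unique neighbors of the support. Unique neighbors, and martingale bounds on neighborhood sizes in random graphs, are familiar from the expander codes of Sipser and Spielman \cite{SS}. The passage from a nullspace property to recovery is standard \cite{CDD,DH}. The only result we use without proof is McDiarmid's inequality, stated below.

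\section{Preliminaries and Notation}

We write $[n]=\{1,\dots,n\}$, and logarithms are natural. Elements of $[p]^2$ are called \textbf{positions}; they index $X$. Elements of $[m]^2$ are called \textbf{cells}; they index the sketch.

The \textbf{bounded differences inequality} \cite[Lemma 1.2]{McD}, in its one-sided form, says the following. Let $Z$ be a real function of at most $n$ independent random variables, and suppose that changing any one of them changes $Z$ by at most $b$. Then for every $t>0$,
\begin{equation}\label{eq.mcd}
\Prob\left[Z\le \E Z-t\right]\le\exp\left(-\frac{2t^2}{nb^2}\right).
\end{equation}

\subsection{Distributed Sparsity}

We need only two facts about the support of $X$, and one parameter records both.

\begin{definition}[$k$-spread sets]
Let $k\ge1$ be real. A set $\Omega\subset[p]^2$ is \textbf{$k$-spread} if it has at most $k^2$ elements in total and at most $k$ in each row and each column.
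\end{definition}

Since $d\le p$, every $\Omega\in\mathfrak{W}_{d,p}$ is $\sqrt{dp}$-spread. Unlike \cite[Definition 3]{DSBN13}, we do not require $\Omega$ to contain the diagonal, which only enlarges the class of matrices covered.

\subsection{Random Sketching Matrices and Private Cells}

Giving a label to each random choice lets us treat the two cases of Theorem~\ref{thm.main} together.

\begin{definition}[$\delta$-random bipartite ensemble]\label{def.ensemble}
Let $I_1,\dots,I_p$ and $J_1,\dots,J_p$ be sets of $\delta$ labels each. In the independent case all $2p$ sets are disjoint. In the case $B=A$, the sets $I_i$ are disjoint and $J_i=I_i$ for all $i$. Give each label $u$ an independent uniform value $h(u)\in[m]$, and put
\[
A_{xi}=\left|\{u\in I_i:h(u)=x\}\right|,\qquad
B_{yj}=\left|\{v\in J_j:h(v)=y\}\right|.
\]
\end{definition}

Repeated choices are counted with multiplicity, as in \cite[Definition 4]{DSBN13}. To obtain $0$--$1$ matrices, one replaces each non-zero entry by $1$. Everything below holds under either convention.

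For a position $e=(i,j)$, let $M_e=A_iB_j^T$ be the outer product of column $i$ of $A$ and column $j$ of $B$, so that $AVB^T=\sum_eV_eM_e$ for every $V\in\R^{p\times p}$. The entries of $M_e$ are non-negative integers with sum at most $\delta^2$, and its support is the rectangle
\[
N(e)=h(I_i)\times h(J_j).
\]
Given $\Omega\subset[p]^2$, we define the set of \textbf{private cells} of any position $e$, in $\Omega$ or not, as
\[
U(e)=N(e)\setminus\bigcup_{f\in\Omega\setminus\{e\}}N(f).
\]
The next lemma is the only probabilistic estimate in the paper. It is proved in Appendix~\ref{app.lemma}.

\begin{lemma}\label{lemma.main}
Let $\Omega$ be a fixed $k$-spread set, and let $\delta\ge100$ and $m\ge100k\delta$. Then for every position $e$,
\[
\Prob\left[\,|U(e)|<\tfrac23\delta^2\,\right]<\exp(-\delta/300).
\]
\end{lemma}

\section{Proofs of Main Results}

\subsection{The Nullspace Property}

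We first show that an abundance of private cells prevents a matrix with zero sketch from concentrating on $\Omega$.

\begin{proposition}[Nullspace Property]\label{prop.nsp}
Suppose that $|U(e)|\ge\frac23\delta^2$ for every position $e$. If $AVB^T=0$, then $\norm{V_\Omega}\le\frac12\norm{V_{\Omega^c}}$.
\end{proposition}

\begin{proof}
Let $S$ be the union of the disjoint sets $U(e)$, $e\in\Omega$. If $e\in\Omega$, then $e$ is the only position of $\Omega$ that reaches $U(e)$, so each entry of $AV_\Omega B^T$ on $U(e)$ has absolute value at least $|V_e|$. If $e\notin\Omega$, then $U(e)$ misses $S$, so the entries of $M_e$ on $S$ sum to at most $\delta^2-|U(e)|\le\frac13\delta^2$. Since $AV_\Omega B^T=-AV_{\Omega^c}B^T$, we get
\[
\tfrac23\delta^2\norm{V_\Omega}
\le\norm{(AV_\Omega B^T)_S}
=\norm{(AV_{\Omega^c}B^T)_S}
\le\tfrac13\delta^2\norm{V_{\Omega^c}}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{thm.main} and~\ref{thm.approx}}\label{sec.final}

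\begin{proof}
Fix $\Omega\in\mathfrak{W}_{d,p}$ minimizing $\norm{X_{\Omega^c}}=\norm{X-X_\Omega}$. By \eqref{eq.parameters}, Lemma~\ref{lemma.main} applies with $k=\sqrt{dp}$. A union bound over positions shows that the hypothesis of Proposition~\ref{prop.nsp} fails with probability less than $p^2\exp(-\delta/300)\le p^{-c}$.

Suppose that it holds. Let $X^\ast$ solve \eqref{eq.P1} and put $V=X^\ast-X$. Then $AVB^T=0$, so the proposition gives $\norm{V_{\Omega^c}}-\norm{V_\Omega}\ge\frac13\norm V$. As $X$ is feasible,
\begin{align*}
\norm X\ge\norm{X+V}
&\ge\norm{X_\Omega}-\norm{V_\Omega}+\norm{V_{\Omega^c}}-\norm{X_{\Omega^c}}\\
&\ge\norm X-2\norm{X_{\Omega^c}}+\tfrac13\norm V.
\end{align*}
Hence $\norm V\le6\norm{X_{\Omega^c}}$, which is Theorem~\ref{thm.approx}. If $X$ is $d$-distributed sparse, then $X_{\Omega^c}=0$ and so $X^\ast=X$, which is Theorem~\ref{thm.main}.
\end{proof}

\section{Conclusions}

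The recovery theorem of Dasarathy, Shah, Bhaskar and Nowak follows from one property of the sketch: every position has at least $\frac23\delta^2$ private cells. The product structure, which is the source of the dependence between measurements, also makes this property easy to prove, because it confines the effect of each random choice to two rows and two columns.

Counting unknowns gives only the lower bound $m\ge\sqrt{dp}$. The present method cannot close the logarithmic gap. The private cells of the support are disjoint, which forces $m^2\ge\frac23\delta^2|\Omega|$, and our union bound needs $\delta$ of order $\log p$. We leave open how much of this factor is necessary.

\appendix
\section{Proof of Lemma~\ref{lemma.main}}\label{app.lemma}

\begin{proof}
Let $e=(i,j)$, and condition on the values of $h$ outside $I_i\cup J_j$. Then $Z=|U(e)|$ is a function of at most $2\delta$ independent variables. All the estimates below hold whatever the conditioned values are.

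\medskip
\noindent\underline{Bounded differences.}
Change one value of $h$ from $x$ to $y$. Every set $h(I_a)$ or $h(J_b)$ stays the same outside $\{x,y\}$. So a cell can enter or leave $U(e)$ only if it lies in row $x$, row $y$, column $x$ or column $y$. Both before and after the change, $U(e)$ has at most $\delta$ cells in any row or column, because $U(e)\subset h(I_i)\times h(J_j)$. Hence $Z$ changes by at most $4\delta$.

\medskip
\noindent\underline{The mean.}
Let $\Gamma$ be the union of the disjoint sets $I_a\times J_b$ over $(a,b)\in\Omega\cup\{e\}$, and say that a pair $(u,v)\in\Gamma$ \emph{lands} on the cell $(h(u),h(v))$. Each pair of $I_i\times J_j$ that lands where no other pair of $\Gamma$ does gives its own cell of $U(e)$.

Fix $(u,v)\in I_i\times J_j$ with $u\ne v$; there are at least $\delta^2-\delta\ge0.99\,\delta^2$ such pairs. The values $h(u)$ and $h(v)$ are uniform, and independent of each other and of all other values. Consider any other pair $(u',v')\in\Gamma$.
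\begin{itemize}
\item If it uses neither $u$ nor $v$, it lands on the same cell as $(u,v)$ with probability $1/m^2$. There are at most $|\Gamma|\le(k^2+1)\delta^2\le2k^2\delta^2$ such pairs.
\item If it uses $u$ or $v$, the probability is at most $1/m$, since $u'\ne u$ or $v'\ne v$. A given label occurs in a given coordinate of at most $(k+1)\delta\le2k\delta$ pairs of $\Gamma$, so there are at most $8k\delta$ such pairs.
\end{itemize}
As $k\delta/m\le1/100$, the pair $(u,v)$ shares its cell with probability at most
\[
\frac{2k^2\delta^2}{m^2}+\frac{8k\delta}{m}<0.09.
\]
Therefore $\E Z\ge0.99\cdot0.91\,\delta^2>\frac9{10}\delta^2$.

\medskip
Now apply \eqref{eq.mcd} with $n=2\delta$, $b=4\delta$ and $t=\left(\frac9{10}-\frac23\right)\delta^2=\frac7{30}\delta^2$. This gives
\[
\Prob\left[Z<\tfrac23\delta^2\right]\le\exp\left(-\frac{49\,\delta}{14400}\right)<\exp(-\delta/300).
\]
Averaging over the conditioned values proves the lemma.
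\end{proof}

\end{document}
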